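\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\HS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\up}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Tight Bounds for Polychromatic Coloring of Tuples\\ with respect to Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(t,k)$ be the least number such that the $t$-tuples of every finite point set in $\R^d$ can be $k$-colored so that each ball with at least $f(t,k)$ of the points contains tuples of all colors. For $t=\lfloor\frac{d+3}{2}\rfloor$, Biniaz et al.\ gave an upper bound that is exponential in $k$. Smorodinsky recently made it linear in the plane. We prove the following for every fixed $d\ge2$.
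\begin{itemize}
\item For $t=\lfloor\frac{d+3}{2}\rfloor$ we have $f(t,k)=\Theta(\sqrt k)$. In particular, this is the right order for pairs of points and disks.
\item More generally, $f(t,k)=\Theta\bigl(k^{1/(t-\lceil d/2\rceil+1)}\bigr)$ for every fixed $t\ge\lfloor\frac{d+3}{2}\rfloor$.
\item For $t\le d/2$ no finite bound exists, even for two colors.
\end{itemize}
The same statements hold for halfspaces in $\R^{d+1}$. They cover all tuple sizes when $d$ is even, and all but $t=\frac{d+1}{2}$ when $d$ is odd.
\end{abstract}

\section{Introduction}
The study of polychromatic colorings of geometric hypergraphs goes back to Pach's work on decomposing multiple coverings~\cite{Pach}; see the survey~\cite{Survey}. One asks for a coloring of a point set in which every range with many points contains all the colors. For disks this is impossible already with two colors~\cite{PTT}, even if the disks have the same radius~\cite{PP}. Ackerman, Keszegh, and P\'alv\"olgyi~\cite{AKP} proposed to color small subsets of the points instead.

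A \emph{$t$-tuple} of a hypergraph $H$ is a set of $t$ vertices. Let $f_H(t,k)$ be the least $f$ for which the $t$-tuples can be $k$-colored so that every hyperedge with at least $f$ vertices contains a tuple of each color. For a family $\mathcal H$ of hypergraphs, $f_{\mathcal H}(t,k)$ is the supremum of $f_H(t,k)$ over $H\in\mathcal H$. We write $\B_d$ for the family of hypergraphs defined by finite point sets and closed balls in $\R^d$, and $\HS_D$ for the corresponding family for closed halfspaces in $\R^D$. A ball with $f$ points contains only $\binom ft$ tuples, and hence
\begin{equation}\label{eq:count}
f_{\B_d}(t,k)\ge k^{1/t}.
\end{equation}

Biniaz, De Carufel, Maheshwari, Smid, Smorodinsky, and Stojakovi\'c~\cite{Biniaz} proved that
\[
f_{\B_d}\bigl(\lfloor\tfrac{d+3}{2}\rfloor,k\bigr)\le\bigl(\tfrac{5\mathrm e d^3}{4}\bigr)^k
\qquad\text{and}\qquad f_{\B_2}(2,k)\le 3.7^k .
\]
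They asked whether the bound for disks can be made polynomial, and what happens for smaller tuples in higher dimensions.

\subsection{Other Related Results}
The best previous bounds are due to Smorodinsky~\cite{Smo}. He showed that $f_{\B_2}(t,k)=O(k^{1/(t-1)})$ for $t\ge2$, and the same for pseudo-disks. His bound for shrinkable hypergraphs of bounded VC-dimension gives $f_{\B_d}(t,k)=O(k^{1/(t-d-1)})$ for $t>d+1$. He left two questions about balls. The first is whether $f_{\B_2}(2,k)$ is $O(\sqrt{k\log k})$, or even $\Theta(\sqrt k)$. The second is whether the shadow inequality behind his method holds for $t=\lfloor\frac{d+3}{2}\rfloor$ in higher dimensions, where only the exponential bound was known.

For single points and halfplanes, the exact threshold is $2k-1$~\cite{SY}. For axis-parallel boxes, pairs admit a polynomial bound in every fixed dimension~\cite{AKP}. Many negative results for $t=1$ are based on hypergraphs defined on trees~\cite{PTT,Pal,ABAB}.

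\subsection{Preliminaries}
We write $[n]=\{1,\dots,n\}$. Lifting to the paraboloid turns balls in $\R^d$ into halfspaces in $\R^{d+1}$. A ball in $\R^{d}$ is also a section of a ball in $\R^{d+1}$. Therefore
\begin{equation}\label{eq:lift}
f_{\B_d}(t,k)\le f_{\HS_{d+1}}(t,k)\qquad\text{and}\qquad f_{\B_d}(t,k)\le f_{\B_{d+1}}(t,k).
\end{equation}

We use two classical results. The \emph{face ring} $\mathbb C[\Delta]$ of a simplicial complex $\Delta$ is the polynomial ring on its vertices modulo the monomials whose support is not a face. The first result is the consequence of the hard Lefschetz theorem from which Stanley derived the necessity part of the $g$-theorem.

\begin{lemma}[Stanley~\cite{Stanley}]\label{lem:stanley}
If $\Delta$ is the boundary complex of a simplicial $D$-polytope, then there are $D+1$ linear forms such that the quotient of $\mathbb C[\Delta]$ by these forms vanishes in all degrees greater than $\lfloor D/2\rfloor$.
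\end{lemma}

\begin{lemma}[Chazelle and Friedman~\cite{CF}]\label{lem:cutting}
Given $n$ hyperplanes in $\R^D$ and $0<\delta<1$, the space can be subdivided into $O_D(\delta^{-D})$ possibly unbounded simplices so that the interior of each simplex meets at most $\delta n$ of the hyperplanes.
\end{lemma}

\subsection{Our Contributions}
We determine the order of growth for the tuple size considered in~\cite{Biniaz} and for all larger sizes. Note that $\lfloor\frac{d+3}{2}\rfloor=\lceil d/2\rceil+1$. No general position is assumed.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $s:=\lceil d/2\rceil$, and $t\ge s+1$. There is a constant $C=C(d,t)$ such that for every $k\ge2$,
\[
k^{1/(t-s+1)}\le f_{\B_d}(t,k)\le f_{\HS_{d+1}}(t,k)\le C\,k^{1/(t-s+1)} .
\]
In particular, $f_{\B_d}\bigl(\lfloor\frac{d+3}{2}\rfloor,k\bigr)=\Theta(\sqrt k)$ in every fixed dimension.
\end{theorem}

Thus the counting bound~\eqref{eq:count} has the wrong order when $d\ge3$. In the plane it has the right order, which answers the first question of~\cite{Smo}. The second is answered by Lemma~\ref{lem:shadow}.

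\begin{corollary}
For points and disks in the plane, $f_{\B_2}(t,k)=\Theta(k^{1/t})$ for every fixed $t\ge2$.
\end{corollary}

Our second theorem concerns smaller tuples. The case $t=1$ is the result of~\cite{PTT}.

\begin{theorem}\label{thm:infinite}
If $1\le t\le d/2$, then $f_{\B_d}(t,2)=f_{\HS_{d+1}}(t,2)=\infty$.
\end{theorem}

For even $d$, the tuple size in~\cite{Biniaz} is therefore the smallest possible. For odd $d\ge3$ the single value $t=\frac{d+1}{2}$ remains. There we prove only that $f_{\B_d}(t,k)\ge k$, and we do not know whether the threshold is finite.

The upper bound starts from the scheme of Smorodinsky~\cite{Smo}, which combines a shadow inequality, random sampling, a degeneracy ordering, and Hall's theorem. In that scheme a hyperedge with $m$ points obtains all its colors from tuples through one $s$-tuple. We gain a factor of $m$ in the number of colors by making $\Omega(m)$ different $s$-tuples cooperate (Lemma~\ref{lem:lists}). This is done in several rounds, in the spirit of quasi-uniform sampling~\cite{Var}.

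For the lower bounds we combine the Erd\H os--Rado proof of Ramsey's theorem~\cite{ER} with a priority rule of the kind used in finite-injury arguments. We show that each step of this proof can be realized geometrically at the cost of two dimensions. The closest earlier constructions are those of~\cite{PTT,Pal,ABAB} for $t=1$.

\section{Coloring Tuples of Points with respect to Halfspaces}\label{sec:upper}
In this section we prove the upper bound of Theorem~\ref{thm:main}. Put $D:=d+1$, so that $s=\lfloor D/2\rfloor$. The constants $c_0,c_1,\dots$ are positive integers that depend only on $D$.

Let $P\subset\R^D$ be finite. Every hyperedge is cut off by a halfspace with no point of $P$ on its boundary, so it survives a small perturbation of $P$. Hence we may assume that $P$ is in general position.

Fix a large integer $m$, and let $\E$ be the set of hyperedges with exactly $m$ points. Every larger hyperedge contains a member of $\E$: tilt its halfspace into a generic direction and translate it. It is thus enough to make the members of $\E$ polychromatic. A set is \emph{shallow} if it is contained in a member of $\E$.

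\subsection{Ordering the $s$-Tuples}
For a family $K$ of $(s+1)$-tuples, let $\partial K$ be the family of $s$-tuples contained in members of $K$. A subset of $R\subseteq P$ is \emph{separable in $R$} if it is the intersection of $R$ with a halfspace.

For faces of a polytope, the next lemma is a weak form of the Gr\"unbaum--Kalai--Sarkaria inequality. The idea of deriving it from the hard Lefschetz theorem is Kalai's~\cite{Kalai}; see also~\cite{Adi}.

\begin{lemma}\label{lem:shadow}
If $K$ is a family of $(s+1)$-tuples that are separable in $R$, then $|K|\le c_0|\partial K|$.
\end{lemma}
\begin{proof}
The claim is trivial if $|R|\le D+1$, so assume that $\conv R$ is a simplicial $D$-polytope.

If a nonempty set $\rho\subseteq R$ is not separable, then $\conv\rho$ meets $\conv(R\setminus\rho)$. By Carath\'eodory's theorem it meets $\conv W(\rho)$ for some $W(\rho)\subseteq R\setminus\rho$ with at most $D+1$ points. Every halfspace that contains $\rho$ then contains a point of $W(\rho)$. So if $T\in K$ has a non-separable subset $\rho$, then $T=\sigma\cup\{w\}$ with $\rho\subseteq\sigma\in\partial K$ and $w\in W(\rho)$. There are at most $2^s(D+1)|\partial K|$ such tuples.

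Let $K'$ consist of the other members of $K$, and let $T\in K'$. Restrict to $T$ all affine functions that are negative on $R\setminus T$. The result is a convex subset of $\R^T$. It meets every open orthant, because every subset of $T$ is separable. Such a set contains the origin, as one sees by taking convex combinations that cancel one coordinate at a time. Hence some affine function is zero on $T$ and negative on $R\setminus T$. That is, $T$ is the vertex set of a face of $\conv R$.

Let $\Delta'$ be the complex generated by $K'$. Its face ring is a quotient of the face ring of the boundary of $\conv R$. By Lemma~\ref{lem:stanley}, its part of degree $s+1$ is spanned by the products of $D+1$ linear forms with its part of degree $s$. Every nonzero monomial of degree $s$ is supported inside a member of $\partial K'$, and there are at most $4^s$ monomials of degree $s$ in $s$ variables. Therefore
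\[
|K'|\le\dim\mathbb C[\Delta']_{s+1}\le(D+1)\dim\mathbb C[\Delta']_s\le(D+1)4^s|\partial K'|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:order}
There are a linear order on the $s$-tuples of $P$ and sets $N(\sigma)\subseteq P$ with $|N(\sigma)|\le c_1m$ such that the following holds. If $\sigma$ is the last $s$-tuple of a shallow set $S$, then $S\subseteq N(\sigma)$.
\end{lemma}
\begin{proof}
Let $K$ be any family of shallow $(s+1)$-tuples. As in~\cite{CS,Smo}, choose $R\subseteq P$ by keeping each point independently with probability $1/m$. A member of $K$ is a separable subset of $R$ with probability at least $m^{-s-1}(1-1/m)^m\ge m^{-s-1}/4$. A member of $\partial K$ lies in $R$ with probability $m^{-s}$. Taking expectations in Lemma~\ref{lem:shadow} gives $|K|\le4c_0m|\partial K|$.

We build the order from its end. Let $\Sigma$ be the set of $s$-tuples not yet placed, and let $K$ consist of the shallow $(s+1)$-tuples all of whose $s$-subsets are in $\Sigma$. Since $\partial K\subseteq\Sigma$, some $\sigma\in\Sigma$ lies in at most $4(s+1)c_0m$ members of $K$. Make $\sigma$ the last element of $\Sigma$, and let $N(\sigma)$ be the union of $\sigma$ and these members.

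If $\sigma$ is the last $s$-tuple of a shallow set $S$, then all $s$-subsets of $S$ were in $\Sigma$ at this moment. So $\sigma\cup\{v\}\in K$ for every $v\in S\setminus\sigma$, and $S\subseteq N(\sigma)$.
\end{proof}

\subsection{Lists of Colors}
We need two auxiliary facts. The first is known in the language of Mnets and containers~\cite{MR,BKMS}, and the second is the standard random construction of a disperser.

\begin{lemma}\label{lem:inner}
For every finite $N\subset\R^D$ and $0<\delta<1$ there is a family $\M(N,\delta)$ of at most $c_2\delta^{-D}$ subsets of $N$ with the following property. For every halfspace $h$, some $M\in\M(N,\delta)$ satisfies $M\subseteq h$ and $|M|\ge|h\cap N|-\delta|N|$.
\end{lemma}
\begin{proof}
Represent the halfspace $x_D\ge a_1x_1+\dots+a_{D-1}x_{D-1}+a_D$ by the point $a\in\R^D$. The halfspaces with a given point of $N$ on their boundary form a hyperplane. Apply Lemma~\ref{lem:cutting} to these hyperplanes. For each simplex, take the set of points of $N$ that belong to all halfspaces represented in its interior. Do the same for halfspaces with the reverse inequality.

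Any halfspace $h$ can be perturbed, without changing $h\cap N$, so that it is represented in the interior of a simplex. The set of this simplex contains every point of $h\cap N$ whose hyperplane avoids that interior.
\end{proof}

\begin{lemma}\label{lem:disperser}
Let $k$ and $r\le\Lambda$ be positive integers, let $0<\mu\le k$, and let $0<p\le1$ be such that $p\Lambda$ is an integer. Suppose that $p\mu>2\ln\Lambda$ and $pr\ge2\ln(3k/\mu)$. Then there are sets $\Gamma_1,\dots,\Gamma_\Lambda\subseteq[k]$ such that every element of $[k]$ lies in exactly $p\Lambda$ of them, and the union of any $r$ of them omits fewer than $\mu$ elements.
\end{lemma}
\begin{proof}
Put each element, independently, into $p\Lambda$ of the sets, chosen uniformly at random. It avoids $r$ given sets with probability at most $\exp(-pr)$. Let $u:=\lceil\mu\rceil$. The probability that some $u$ elements all avoid some $r$ sets is at most $\Lambda^r(3k/u)^u\exp(-pru)$. This is less than $1$, since $r\ln\Lambda<pru/2$ and $u\ln(3k/u)\le pru/2$.
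\end{proof}

For $e\in\E$ and an $s$-tuple $\sigma\subseteq e$, put $w(\sigma,e):=|e\cap N(\sigma)|$. The following lemma is the main step. It makes each $s$-tuple responsible for only an $O(1/m)$ fraction of the colors.

\begin{lemma}\label{lem:lists}
Let $m$ be sufficiently large in terms of $D$, and let $k\ge m^{7/4}$. There are lists $L(\sigma)\subseteq[k]$ with $|L(\sigma)|\le c_3k/m$ such that, for every $e\in\E$ and every color $c\in[k]$, some $s$-tuple $\sigma\subseteq e$ has $w(\sigma,e)\ge m/2$ and $c\in L(\sigma)$.
\end{lemma}
\begin{proof}
Fix an integer $b=b(D)\ge2$ so large that for all $j\ge0$,
\begin{equation}\label{eq:b}
c_2(2^{j+3}c_1)^D\le b^{j+1}\qquad\text{and}\qquad b^{2j+2}\,2^{-j-4}/s\ge2\ln(3b^{4j+4}).
\end{equation}
Let $J$ be the least integer with $b^{3J}\ge m$, and put $m_j:=(1-2^{-j-1})m$. We start with empty lists and enlarge them in rounds $0,1,\dots,J$.

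At any time, say that $e\in\E$ \emph{misses} $c$ if no $\sigma\subseteq e$ with $w(\sigma,e)\ge m/2$ has $c$ in its list. Let $U_j(\sigma)$ be the set of colors that are missed, at the start of round $j$, by some $e\in\E$ with $\sigma\subseteq e$ and $w(\sigma,e)\ge m_j$. We maintain that
\begin{equation}\label{eq:inv}
|U_j(\sigma)|\le kb^{-3j}\qquad\text{for every $\sigma$.}
\end{equation}
This is trivial for $j=0$.

\medskip\noindent\emph{Round $j<J$.} Set
\[
\Lambda:=4(c_1m)^s,\qquad p:=b^{2j+2}/m,\qquad \mu:=kb^{-4j-4},\qquad r:=\lfloor2^{-j-3}m/s\rfloor .
\]
We have $2^j\le b^j<m^{1/3}$. For large $m$ it follows that $p\le1$, that $r\ge2^{-j-4}m/s$, and that $p\mu\ge m^{1/12}/b^2>2\ln\Lambda$. Together with~\eqref{eq:b}, this shows that Lemma~\ref{lem:disperser} applies. Let $\Gamma_1,\dots,\Gamma_\Lambda$ be the sets it provides.

Go through the $s$-tuples in increasing order, and give each $\sigma$ a label $a(\sigma)\in[\Lambda]$ such that
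\begin{enumerate}
\item[(i)] $|U_j(\sigma)\cap\Gamma_{a(\sigma)}|\le2p|U_j(\sigma)|$, and
\item[(ii)] $a(\sigma)$ differs from the labels of all earlier $s$-tuples contained in $N(\sigma)$.
\end{enumerate}
The average of $|U_j(\sigma)\cap\Gamma_a|$ over $a\in[\Lambda]$ is $p|U_j(\sigma)|$, so at least $\Lambda/2$ labels satisfy (i). Condition (ii) excludes at most $\Lambda/4$ labels. Hence a label exists. Add $U_j(\sigma)\cap\Gamma_{a(\sigma)}$ to $L(\sigma)$. By~\eqref{eq:inv}, this adds at most $2b^{2-j}k/m$ colors.

\medskip\noindent\emph{Verification of~\eqref{eq:inv} for $j+1$.} Fix $\sigma$ and let $\M:=\M(N(\sigma),2^{-j-3}/c_1)$. By~\eqref{eq:b}, $|\M|\le b^{j+1}$. Let $c\in U_{j+1}(\sigma)$, with witness $e$. By Lemma~\ref{lem:inner}, some $M\in\M$ satisfies $M\subseteq e$ and
\[
|M|\ge m_{j+1}-2^{-j-3}m=m_j+2^{-j-3}m\ge m_j+sr .
\]
Put $M_1:=M$. For $i=1,\dots,r$, let $\sigma_i$ be the last $s$-tuple of $M_i$, and put $M_{i+1}:=M_i\setminus\sigma_i$. The sets $M_i$ are shallow, so $M_i\subseteq N(\sigma_i)$ by Lemma~\ref{lem:order}. This has two consequences.

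First, if $i<i'$ then $\sigma_{i'}$ precedes $\sigma_i$ and lies in $N(\sigma_i)$. By (ii), the labels of $\sigma_1,\dots,\sigma_r$ are distinct.

Second, $w(\sigma_i,e)\ge|M_i|\ge m_j\ge m/2$. Since $e$ missed $c$ at the start of round $j$, we have $c\in U_j(\sigma_i)$. Since $e$ still misses $c$, we have $c\notin\Gamma_{a(\sigma_i)}$.

Thus $c$ is one of the fewer than $\mu$ colors outside $\Gamma_{a(\sigma_1)}\cup\dots\cup\Gamma_{a(\sigma_r)}$. This union depends only on $M$, and not on $e$ or $c$. Hence $|U_{j+1}(\sigma)|\le|\M|\mu\le kb^{-3j-3}$.

\medskip\noindent\emph{Round $J$.} Add all of $U_J(\sigma)$ to $L(\sigma)$. By~\eqref{eq:inv}, this adds at most $k/m$ colors. The last $s$-tuple $\sigma$ of any $e\in\E$ has $w(\sigma,e)=m$, so it receives every color that $e$ was missing. In total, each list has at most $(4b^2+1)k/m$ colors.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
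Let $k:=\lfloor\gamma m^{t-s+1}\rfloor$, where $\gamma=\gamma(D,t)>0$ is small and $m$ is large. As $t-s+1\ge2$, we have $k\ge m^{7/4}$, so we may take the lists of Lemma~\ref{lem:lists}. Let $\M_\sigma:=\M(N(\sigma),1/(4c_1))$. This family has at most $c_4$ members.

A \emph{request} is a triple $(\sigma,M,c)$ with $M\in\M_\sigma$, $|M|\ge m/4$, and $c\in L(\sigma)$. Join it to every $t$-tuple $T$ with $\sigma\subseteq T\subseteq\sigma\cup M$. In this bipartite graph,
\begin{itemize}
\item every request has degree at least $\binom{\lceil m/4\rceil-s}{t-s}=\Omega(m^{t-s})$, and
\item every $t$-tuple has degree at most $\binom ts c_4c_3k/m\le\binom tsc_4c_3\gamma\, m^{t-s}$.
\end{itemize}
For small $\gamma$ the first bound exceeds the second. By Hall's theorem, the requests can be matched to distinct tuples. Give color $c$ to the tuple matched to $(\sigma,M,c)$, and color the unmatched tuples arbitrarily.

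Let $e\in\E$ and $c\in[k]$, and take $\sigma\subseteq e$ as in Lemma~\ref{lem:lists}. By Lemma~\ref{lem:inner}, some $M\in\M_\sigma$ satisfies $M\subseteq e$ and $|M|\ge m/2-m/4$. The tuple matched to $(\sigma,M,c)$ lies in $e$ and has color $c$. Hence $f_{\HS_D}(t,\lfloor\gamma m^{t-s+1}\rfloor)\le m$ for all large $m$. Since color classes can be merged, the bound follows for every number of colors.
\end{proof}

\section{Lower Bounds for Points and Balls}\label{sec:lower}
In this section we prove Theorem~\ref{thm:infinite} and the lower bound of Theorem~\ref{thm:main}. The number $k\ge2$ of colors is fixed. Each $O(\cdot)$ refers to a positive parameter that tends to $0$ while all earlier choices stay fixed.

\subsection{Trees of Colorings}
A \emph{$t$-pattern} $u$ of length $|u|=j$ is a $k$-coloring of the $t$-subsets of $[j]$. There is exactly one pattern of each length $j<t$.

A \emph{$t$-tree} is a finite rooted tree whose nodes are $t$-patterns. Its root has length $0$ and is not a leaf. The children of an inner node $u$ are all the patterns of length $|u|+1$ that extend $u$, arranged in some order from left to right.

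A leaf $z$ has $|z|$ proper ancestors. We identify the index $j\in[|z|]$ with the $j$th of them, counted from the root; this node has length $j-1$. In this way $z$ is a coloring of the $t$-tuples of its own proper ancestors. An \emph{$(m,g)$-marking} assigns to each leaf $z$ a set $e_z$ of at least $m$ proper ancestors, such that $z$ uses at most $g$ colors on the $t$-tuples of $e_z$.

An affine function on $\R^n$ is \emph{upward} if the coefficient of the last coordinate is $1$. We write $\up$ for the last unit vector.

\begin{definition}
We consider three kinds of realization of a marked tree in $\R^n$.
\begin{itemize}
\item A \emph{ball realization} consists of points $p_u$ for the inner nodes and balls $B_z$ for the leaves. The point $p_u$ lies in the interior of $B_z$ if $u\in e_z$, and outside $B_z$ otherwise.
\item A \emph{one-sided realization} consists of points $p_u$ for the inner nodes and upward functions $\ell_z$ for the leaves. We require $\ell_z(p_u)>0$ for $u\in e_z$, and $\ell_z(p_u)<0$ for all other inner nodes that precede $z$ in preorder.
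\item A \emph{monotone realization} consists of points $x_o$ for the nodes other than the root and upward functions $\ell_z$ for the leaves. Whenever the path from the root to $z$ passes from a node $u$ to its child $o$, we require that
\begin{enumerate}
\item[\rm(A)] $\ell_z(x_o)>0$ if $u\in e_z$, and $\ell_z(x_o)<0$ otherwise;
\item[\rm(B)] $\ell_z(x_{o'})>\ell_z(x_o)$ for each sibling $o'$ to the left of $o$, and $\ell_z(x_{o'})<\ell_z(x_o)$ for each sibling $o'$ to its right.
\end{enumerate}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:follow}
If a $t$-tree with an $(m,g)$-marking has a ball realization in $\R^d$ and $g<k$, then $f_{\B_d}(t,k)>m$.
\end{lemma}
\begin{proof}
After a small perturbation, the points $p_u$ are distinct and in general position. Consider any $k$-coloring of their $t$-tuples, and walk down from the root as follows. Having visited the inner nodes $u_1,\dots,u_j$, move to the pattern that the coloring induces on $p_{u_1},\dots,p_{u_j}$. This pattern is a child of $u_j$. The walk ends at a leaf $z$ that agrees with the coloring on its proper ancestors. The ball $B_z$ contains at least $m$ points and at most $g$ colors.
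\end{proof}

\subsection{Increasing the Tuple Size}

\begin{lemma}\label{lem:step}
Let $t\ge2$. Suppose that a $(t-1)$-tree $\T'$ with an $(m,g)$-marking has a one-sided realization in $\R^n$. Then some $t$-tree $\T$ with an $(m,g)$-marking has a monotone realization in $\R^{n+1}$.
\end{lemma}
\begin{proof}
Number the nodes of $\T'$ by $1,\dots,\nu$ in preorder, and identify them with their numbers. Let $p_y$ and $\ell'_{z'}$ be the points and functions of the given realization. To each leaf $y$ of $\T'$ we also assign a point $p_y$, so far down that all functions $\ell'_{z'}$ are negative at it.

\medskip\noindent\emph{The tree.} Given a $t$-pattern $\pi$, we insert the indices $1,2,\dots,|\pi|$ one at a time into $\T'$, which is initially empty. To insert $i$, start at the root. While the current node is occupied, let $i_1,\dots,i_l$ be the occupants of the path from the root to this node, inclusive. Move to the $(t-1)$-pattern of length $l$ given by
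\begin{equation}\label{eq:move}
\tau\longmapsto\pi\bigl(\{i_a:a\in\tau\}\cup\{i\}\bigr),\qquad \tau\subseteq[l],\ |\tau|=t-1 .
\end{equation}
This is a child of the current node, because the current node is given by the same formula with $l-1$ in place of $l$. When a free node $y$ is reached, the index $i$ occupies it, and \emph{all nodes with numbers greater than $y$ are vacated}. The process stops as soon as a leaf of $\T'$ is occupied.

Whenever a node is vacated, so are its descendants. Hence the following invariant holds. If $i$ occupies $y$, then the proper ancestors of $y$ are occupied, from the root down, by indices $i_1<\dots<i_l<i$, and $y$ is the pattern~\eqref{eq:move}.

Each insertion increases the sum of $2^{-y}$ over the occupied nodes $y$, so there are at most $2^\nu$ insertions. The insertion of $i$ depends only on the restriction of $\pi$ to $[i]$. We therefore obtain a $t$-tree $\T$ by taking as leaves the patterns whose last index stops the process.

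For a node $o$ of $\T$ other than the root, let $y_o$ be the node taken by its last index $|o|$. Let $A_o$ be the set of nodes occupied just after this insertion, so that $y_o=\max A_o$. Order siblings from left to right by increasing $y_o$, breaking ties arbitrarily.

\medskip\noindent\emph{The marking.} Let $z$ be a leaf of $\T$. Then $z':=y_z$ is a leaf of $\T'$. Let $i_1<\dots<i_l$ be the final occupants of its proper ancestors, and put $e_z:=\{i_a:a\in e_{z'}\}$. For $a_1<\dots<a_t$ in $e_{z'}$, the invariant applied to the index $i_{a_t}$ gives
\[
z(\{i_{a_1},\dots,i_{a_t}\})=z'(\{a_1,\dots,a_{t-1}\}).
\]
So this is an $(m,g)$-marking.

\medskip\noindent\emph{The realization.} Let $\eps>0$ be small, and put
\[
\alpha_o:=\sum_{y\in A_o}\eps^{2y},\qquad K_o:=\eps^{-2y_o-1}.
\]
Note that $\alpha$ increases along every path from the root. Let $\iota_o$ be the position of $o$ among its siblings, counted from the left. In $\R\times\R^n$ define
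\[
x_o:=\bigl(K_o,\ p_{y_o}+(K_o\alpha_o-\iota_o\eps)\up\bigr),\qquad \ell_z(\xi,p):=\ell'_{z'}(p)-\alpha_z\xi .
\]
The functions $\ell_z$ are upward, and
\begin{equation}\label{eq:value}
\ell_z(x_o)=\ell'_{z'}(p_{y_o})-K_o(\alpha_z-\alpha_o)-\iota_o\eps .
\end{equation}

We check (A). Let the path to $z$ pass from $u$ to $o$. Then $u$ is identified with the index $j:=|o|$, which takes the node $y:=y_o$. Let $y^*$ be the smallest node taken by a later index, and let $y^*:=\infty$ if there is none. After the insertion of $j$, the nodes smaller than $y^*$ never change, and $y^*$ is never vacated. So if $y^*$ is finite, then $y^*\in A_z\setminus A_o$. In particular $y^*\ne y$.
\begin{itemize}
\item Suppose that $y^*>y$. Then $j$ occupies $y$ until the end, and $\alpha_z-\alpha_o=O(\eps^{2y+2})$. Hence $\ell_z(x_o)=\ell'_{z'}(p_y)+O(\eps)$. We have $y\le z'$, so $\ell'_{z'}(p_y)$ is positive if $y\in e_{z'}$ and negative otherwise. Finally, $y\in e_{z'}$ if and only if $u\in e_z$.
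\item Suppose that $y^*<y$. Then $j$ loses its place, so $u\notin e_z$. Moreover $\alpha_z-\alpha_o=(1+O(\eps))\eps^{2y^*}$, so~\eqref{eq:value} tends to $-\infty$ as $\eps\to0$.
\end{itemize}

We check (B). Let $o_1$ be a sibling to the left of $o_2$, and let $z$ be a leaf in the subtree of one of them. We need $\ell_z(x_{o_1})>\ell_z(x_{o_2})$. If $y_{o_1}=y_{o_2}$, then $A_{o_1}=A_{o_2}$, and the last term of~\eqref{eq:value} gives the inequality. Otherwise $y_{o_1}<y_{o_2}$, and $y_{o_1}$ is the smallest element at which $A_{o_1}$ and $A_{o_2}$ differ. Thus $K_{o_1}(\alpha_{o_1}-\alpha_{o_2})=(1+O(\eps))/\eps$. Since $K_{o_2}>K_{o_1}$ and $\alpha_z\ge\alpha_{o_2}$, we get
\[
K_{o_2}(\alpha_z-\alpha_{o_2})-K_{o_1}(\alpha_z-\alpha_{o_1})\ \ge\ K_{o_1}(\alpha_{o_1}-\alpha_{o_2})\ \longrightarrow\ \infty .
\]
The other terms of~\eqref{eq:value} are bounded, so (B) holds for small $\eps$.
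\end{proof}

\subsection{From Monotone Realizations to Halfspaces and Balls}
In this subsection we use the following notation for a leaf $z$ and an inner node $w$. Their last common ancestor is $u$, its length is $j$, and $o$ is the child of $u$ towards $z$. If $w\ne u$, then $o'$ is the child of $u$ towards $w$.

\begin{lemma}\label{lem:onesided}
A marked tree with a monotone realization in $\R^n$ has a one-sided realization in $\R^{n+1}$.
\end{lemma}
\begin{proof}
Let $\delta>0$ be small. Put the root at the origin. For every inner node $u$ and every child $o$ of $u$, put $p_o:=p_u-\delta^{|u|}(1,x_o)$. Let $\tilde\ell_z$ be the linear function with $\tilde\ell_z(1,x)=\ell_z(x)$. To the leaf $z$ we assign the upward function $p\mapsto\tilde\ell_z(p-p_z)$.

If $w=u$, its value at $p_w$ is $\delta^j(\ell_z(x_o)+O(\delta))$, which has the required sign by (A). If $w$ is any other inner node that precedes $z$, then $o'$ is to the left of $o$. The value is then $\delta^j(\ell_z(x_o)-\ell_z(x_{o'})+O(\delta))$, which is negative by (B).
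\end{proof}

For balls we attach a line to each node, as well as a point. Suppose that every node $o$ other than the root has a number $\beta_o$ and an affine map $\psi_o\colon\R\to\R^n$. We define numbers $a_u$ and affine maps $\phi_u\colon\R\to\R^n$ recursively. Both are zero at the root, and for a child $o$ of $u$,
\begin{equation}\label{eq:lines}
a_o:=a_u+\delta^{|u|}\beta_o,\qquad
\phi_o(a):=\phi_u(a)+\delta^{2|u|}\,\psi_o\bigl((a-a_u)/\delta^{|u|}\bigr).
\end{equation}
Put $h_u:=\phi_u(a_u)$.

\begin{lemma}\label{lem:lines}
As $\delta\to0$,
\[
\left(\frac{a_w-a_z}{\delta^j},\ \frac{h_w-\phi_z(a_w)}{\delta^{2j}}\right)\longrightarrow
\begin{cases}
\bigl(-\beta_o,\ -\psi_o(0)\bigr)&\text{if }w=u,\\
\bigl(\beta_{o'}-\beta_o,\ \psi_{o'}(\beta_{o'})-\psi_o(\beta_{o'})\bigr)&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
Let $v$ be a node in the subtree of a child $v_0$ of $u$. Then $a_v=a_{v_0}+O(\delta^{j+1})$. If $|a-a_u|=O(\delta^j)$, then a step of~\eqref{eq:lines} from a node of length $i>j$ in this subtree changes $\phi(a)$ by $O(\delta^{2i}\delta^{j-i})=O(\delta^{2j+1})$. Hence $\phi_v(a)=\phi_{v_0}(a)+O(\delta^{2j+1})$. Apply this with $a=a_w$ to $v=z$ and, if $w\ne u$, also to $v=w$. The claim then follows from~\eqref{eq:lines}.
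\end{proof}

\begin{lemma}\label{lem:balls}
A marked tree with a monotone realization in $\R^n$ has a ball realization in $\R^{n+1}$.
\end{lemma}
\begin{proof}
Move the origin so far down that $\ell_z(0)<0$ for every leaf $z$, and divide $\ell_z$ by $|\ell_z(0)|$. Conditions (A) and (B) still hold. Now $\ell_z=\lambda_z-1$, where $\lambda_z$ is linear and $\lambda_z(\up)>0$.

Let $\kappa$ be the largest number of children of a node, and let $\eta>0$ be small. If $o$ is the $i$th child of its parent, put
\[
\Delta_o:=\eta^{2(\kappa+1-i)},\qquad \beta_o:=1+\Delta_o,\qquad \psi_o(\xi):=(\xi-1)x_o+\eta\Delta_o\up .
\]
Apply the construction~\eqref{eq:lines}, and let
\[
G_z(a,h):=\lambda_z\bigl(h-\phi_z(a)\bigr)-(a-a_z)^2 .
\]
By Lemma~\ref{lem:lines}, the ratio $G_z(a_w,h_w)/\delta^{2j}$ has a limit as $\delta\to0$.

If $w=u$, the limit is $\lambda_z(x_o-\eta\Delta_o\up)-(1+\Delta_o)^2=\ell_z(x_o)+O(\eta)$. By (A), it is positive if $w\in e_z$ and negative otherwise.

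If $w\ne u$, the limit is at most
\[
\Delta_{o'}\bigl(\ell_z(x_{o'})-\ell_z(x_o)\bigr)+\eta(\Delta_{o'}-\Delta_o)\lambda_z(\up).
\]
If $o'$ is to the right of $o$, this equals $\Delta_{o'}\bigl(\ell_z(x_{o'})-\ell_z(x_o)+O(\eta)\bigr)$, which is negative by (B). If $o'$ is to the left of $o$, then $\Delta_{o'}\le\eta^2\Delta_o$. The expression then equals $\eta\Delta_o\bigl(-\lambda_z(\up)+O(\eta)\bigr)$, which is again negative.

Fix a small $\eta$ and then a small $\delta$. Then $G_z(a_w,h_w)$ is positive for $w\in e_z$ and negative for all other inner nodes. Finally, for a small $\gamma>0$, let
\[
p_w:=(a_w,\gamma h_w),\qquad B_z:=\{(a,h): G_z(a,h/\gamma)-\|h\|^2\ge0\}.
\]
The function defining $B_z$ is an affine function minus $a^2+\|h\|^2$, so $B_z$ is a ball. Its value at $p_w$ is $G_z(a_w,h_w)-\gamma^2\|h_w\|^2$, which has the required sign.
\end{proof}

Combining Lemmas~\ref{lem:step}, \ref{lem:onesided}, and~\ref{lem:balls}, and using induction on $i$, we get the following.

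\begin{corollary}\label{cor:iterate}
Suppose that a $t_0$-tree with an $(m,g)$-marking has a one-sided realization in $\R^n$. Then for every $i\ge1$, some $(t_0+i)$-tree with an $(m,g)$-marking has both a one-sided realization and a ball realization in $\R^{n+2i}$.
\end{corollary}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
For $s=1$ this is~\eqref{eq:count}. Let $s\ge2$ and $t_0:=t-s+1$. Let $m$ be any positive integer with $m^{t_0}<k$.

Take the $t_0$-tree whose leaves are all the patterns of length $m$, and let $e_z$ consist of all proper ancestors of $z$. This is an $(m,m^{t_0})$-marking. Let $p_u\in\R$ be the postorder number of the node $u$, and let $\ell_z(x):=x-p_z$. The proper ancestors of $z$ come after $z$ in postorder. The other nodes that precede $z$ in preorder come before it in postorder. So this is a one-sided realization in $\R^1$.

Corollary~\ref{cor:iterate} with $i=s-1$ gives a $t$-tree with a ball realization in $\R^{2s-1}$. Since $2s-1\le d$, Lemma~\ref{lem:follow} and~\eqref{eq:lift} give $f_{\B_d}(t,k)>m$. Hence $f_{\B_d}(t,k)\ge k^{1/t_0}$.
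\end{proof}

\noindent\textbf{Remark.} This proof needs only $t_0\ge1$. For odd $d\ge3$ and $t=\frac{d+1}{2}$ it gives $f_{\B_d}(t,k)\ge k$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
The case $t=1$ is proved in~\cite{PTT}, so let $t\ge2$. Let $k=2$ and call the colors red and blue. Fix any $m$. We start from a binary tree, as in~\cite{Pal}.

Take the $1$-tree whose leaves are all the patterns of length $2m-1$. Call a node red or blue according to the color of its last index, and put each red child to the left of its blue sibling. Let $e_z$ consist of the indices that have the majority color of $z$. This is an $(m,1)$-marking.

Apply~\eqref{eq:lines} with $n=1$. For red nodes use $\beta_o=-1$ and $\psi_o(\xi)=1$. For blue nodes use $\beta_o=1$ and $\psi_o(\xi)=-1-3\xi$. For an inner node $w$ that precedes a leaf $z$, the limit in Lemma~\ref{lem:lines} is
\[
\begin{cases}
(1,-1)&\text{if $w$ is an ancestor that $z$ colors red,}\\
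(-1,1)&\text{if $w$ is an ancestor that $z$ colors blue,}\\
(-2,-1)&\text{if $w$ is not an ancestor of $z$.}
\end{cases}
\]
Fix a small $\delta$ and put $p_w:=(a_w,h_w)$. If the majority color of $z$ is blue, let $\ell_z(a,h):=h-\phi_z(a)$. If it is red, let $\ell_z(a,h):=h+K(a-a_z)$ for a sufficiently large $K$. This is a one-sided realization in $\R^2$.

Corollary~\ref{cor:iterate} with $i=t-1$ gives a $t$-tree with an $(m,1)$-marking and a ball realization in $\R^{2t}$. By Lemma~\ref{lem:follow} and~\eqref{eq:lift}, we have $f_{\HS_{d+1}}(t,2)\ge f_{\B_d}(t,2)>m$ whenever $d\ge2t$. As $m$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusions}
We determined the order of growth of $f_{\B_d}(t,k)$ for all $t\ge\lfloor\frac{d+3}{2}\rfloor$, and showed that the threshold is infinite for $t\le d/2$. The case of odd $d$ and $t=\frac{d+1}{2}$ is not settled here. Its first instance asks whether the pairs of any point set in $\R^3$ can be $2$-colored so that every ball with sufficiently many points contains both colors. In the analogous case of single points and halfplanes the threshold is linear~\cite{SY}, so the formula of Theorem~\ref{thm:main} may extend to this value of $t$.

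Section~\ref{sec:upper} uses geometry only through shrinking and through Lemmas~\ref{lem:shadow} and~\ref{lem:inner}. Pseudo-disks can be shrunk and satisfy Lemma~\ref{lem:shadow} with $s=1$; see~\cite{Smo}. An analogue of Lemma~\ref{lem:inner} for them, with any polynomial dependence on $1/\delta$, would therefore extend the bound $O(k^{1/t})$ to pseudo-disks.

\end{document}
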